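\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\catS}{\mathcal S}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Fb}{\mathsf{Fb}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\twist}{\mathsf{twist}}
\newcommand{\emp}{\mathsf{empty}}
\newcommand{\spc}{\mathsf{sp}}
\newcommand{\FPS}{\mathsf R}
\newcommand{\HL}{\mathbf{HL}}
\newcommand{\HLV}{\mathbf{HLV}}
\newcommand{\iord}{\sqsubseteq}
\newcommand{\sm}[1]{[\![#1]\!]}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\hT}[3]{\{#1\}\;#2\;\{#3\}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Proof}{\noindent{\bf Proof.} }
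\newcommand{\eProof}{\hfill$\Box$\medskip}

\title{Exact Conditions for Sound and Complete Floyd-Hoare Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines when a notion of correctness for block diagrams over a traced monoidal category has a sound and complete Hoare logic. Arthan, Martin, Mathiesen and Oliva gave a sufficient condition, that correctness be a verification functor. We assume only that their rules are sound, and allow auxiliary assertions in proofs. A triple is then provable in some sound logic if and only if it is true in every finite covering, or lift, of its diagram, and a single logic proves all such triples. We also give an exact condition for completeness with logical variables and, for continuous specifications, for completeness without auxiliary assertions. As an application we show that the logic those authors proposed for stream circuits is incomplete, and that no choice of auxiliary assertions repairs it. We find exactly what it proves, and complete it with one further rule.
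\end{abstract}

\section{Introduction}

The method of Floyd \cite{Floyd} and Hoare \cite{Hoare} proves a system correct by attaching an assertion to each wire and checking each component separately. Cook \cite{Cook} showed that the method is relatively complete for while programs, provided the assertions are expressive enough. Arthan, Martin, Mathiesen and Oliva \cite{AMMO} carried this over to block diagrams interpreted in any traced symmetric monoidal category (TMC) \cite{JSV}. Their main theorem \cite[Theorem 3.4]{AMMO} says that five rules are sound and complete whenever the true triples are given by a \emph{verification functor}. Our aim is to replace this sufficient condition by one that is also necessary.

The definition of a verification functor has two halves. The first says that the rules preserve truth. The second says that every true triple has the intermediate assertions and loop invariants needed to prove it. When the second half fails, the assertion language may simply be too poor, or there may be no assertion language that would do. The theorem of \cite{AMMO} does not distinguish these cases.

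We show that they are distinguished by \emph{lifts}. A lift of a connected diagram is made by taking several copies of it and, for each internal wire, permuting the destinations of the copies of that wire. A Hoare proof for a diagram is also a proof for each of its lifts, so a triple with a false lift has no sound proof. This turns out to be the only obstruction. The idea comes from local certification in distributed computing, in particular from Fraigniaud, Halld\'orsson and Korman \cite{FHK}.

Our contributions are the following, where a \emph{specification} is a notion of truth satisfying only the first half of the definition.
{\em(i)} Every specification has a strongest sound Hoare logic, which proves exactly the triples all of whose lifts are true. So a sound and complete logic exists if and only if truth is closed under lifts (Theorem \ref{main}).
{\em(ii)} With a rule for logical variables, a sound and complete logic exists if and only if truth splits over parallel composition and is closed under lifts of diagrams without inputs or outputs (Theorem \ref{variables}).
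{\em(iii)} For continuous specifications, the original assertions suffice if and only if they suffice for tree-shaped diagrams and truth is preserved by one kind of two-fold lift (Theorem \ref{doubling}). Loop invariants are here constructed rather than assumed.
{\em(iv)} We find the exact strength of Hoare logic for networks over domains and for stream circuits. This refutes the completeness claim of \cite[Theorem 5.4]{AMMO}, and leads to a sound and complete replacement (Section \ref{networks}).
Section \ref{conclusion} compares these results with earlier work.

\section{Systems and their Lifts}
\label{systems}

Fix a set of wire types and a set of basic blocks $a:\alpha\to\beta$, where $\alpha,\beta$ are finite lists of types. \emph{Diagrams} are built from the basic blocks and the structural diagrams $\emp$, $\id$ and $\twist$ by sequential composition $A;B$, parallel composition $\Par(A,B)$ and feedback $\Fb(A)$. Feedback connects the last output to the last input, and feedback over several wires is obtained by repetition. We fix a compositional semantics $\sm\cdot$ in a strict TMC $\catS$.

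A \emph{graph} has finitely many nodes, and lists of typed input and output \emph{ports}. Each node carries a basic block and has the numbered input and output \emph{terminals} of that block. The \emph{wires} are the pairs of a type-preserving bijection from input ports and output terminals to output ports and input terminals. A wire is \emph{inner} if both ends are terminals, and \emph{bare} if both are ports. Connectedness ignores the direction of wires.

To \emph{join} an output port to an input port, we delete both and merge their wires. If these were the same wire, it closes into a \emph{circle}, which we record separately and do not count as part of the graph. \emph{Cutting} an inner wire is the inverse of joining. Each diagram has a graph: $\Par$ is disjoint union, and the other two constructors join ports. We use the coherence theorem for TMCs in the following form \cite{HHP,Selinger}: every graph is the graph of a circle-free diagram, and two diagrams with isomorphic graphs (respecting the order of ports) and equally many circles of each type have the same value in every TMC.

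A triple $\hT PAQ$ consists of a diagram and tuples $P,Q$ of assertions, one for each input and output. It thus determines a \emph{labelled graph}, that is, a graph with an assertion at each port.

\begin{definition}[Lift]
A \emph{covering} $p:G'\to G$ of labelled graphs maps nodes to nodes, input ports to input ports and output ports to output ports. It must preserve blocks, types and assertions, and send wires to wires, terminals being mapped along with their nodes. A \emph{lift} of a triple $\tau$ is a circle-free triple whose labelled graph covers that of $\tau$.
\end{definition}

Coverings compose. They need not be surjective, so a component of $G$ covers $G$. The wires over a wire $w$ give a bijection between the fibres over the two ends of $w$. Hence, if $G$ is connected, all fibres have the same size, the \emph{degree} of $p$.

The simplest interesting covering is the \emph{doubling} $G^w$ of $G$ at an inner wire $w$. It consists of two copies of $G$ in which the destinations of the two copies of $w$ are exchanged (Figure \ref{fig:double}). If $w$ is the feedback wire of $\Fb(A)$, doubling puts two copies of $A$ into one loop.

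\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,b/.style={draw,minimum size=5mm}]
\node (i) at (-1.1,1.2) {$s$};
\node[b] (c) at (0,1.2) {$\mathsf c$};
\node[b] (m) at (1.2,0.6) {$-1$};
\node[b] (s) at (2.4,1.2) {$+$};
\node (o) at (3.5,1.2) {$0$};
\draw[->] (i)--(c); \draw[->] (c)--(s); \draw[->] (c)--(m);
\draw[->] (m)--node[below]{$w$}(s); \draw[->] (s)--(o);
\node (i0) at (5,2) {$s_0$}; \node (i1) at (5,0) {$s_1$};
\node[b] (c0) at (6.1,2) {$\mathsf c$}; \node[b] (c1) at (6.1,0) {$\mathsf c$};
\node[b] (m0) at (7.3,1.4) {$-1$}; \node[b] (m1) at (7.3,0.6) {$-1$};
\node[b] (s0) at (9.2,2) {$+$}; \node[b] (s1) at (9.2,0) {$+$};
\node (o0) at (10.8,2) {$s_0-s_1$}; \node (o1) at (10.8,0) {$s_1-s_0$};
\foreach \k in {0,1}{\draw[->] (i\k)--(c\k); \draw[->] (c\k)--(s\k);
\draw[->] (c\k)--(m\k); \draw[->] (s\k)--(o\k);}
\draw[->] (m0)--(s1); \draw[->] (m1)--(s0);
\end{tikzpicture}
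\caption{A circuit and its doubling at $w$. The block $\mathsf c$ copies its input.}
\label{fig:double}
\end{figure}

A \emph{tree} is a connected graph with at least one node whose nodes and inner wires form an undirected tree. An \emph{immersion} of a tree in a graph is a map on nodes that preserves blocks and sends inner wires to inner wires, respecting terminals. The next lemma is a form of the standard argument that free groups are residually finite $2$-groups.

\begin{lemma}\label{embed}
Let $f:T\to G$ be an immersion of a tree. There are a covering $p:G'\to G$, obtained by finitely many successive doublings, and an injective immersion $f':T\to G'$ with $p\circ f'=f$.
\end{lemma}
\Proof We can lift $f$ to any $G^w$: choose a copy of $G$ for one node, and change copy along exactly those wires of $T$ that map to $w$. Nodes separated by $f$ remain separated. So it suffices, when $f$ is not injective, to separate one more pair.

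Choose a shortest non-trivial undirected simple path $u_0,\dots,u_d$ in $T$ with $f(u_0)=f(u_d)$, and let $w$ be the image of its first wire. The nodes $f(u_0),\dots,f(u_{d-1})$ are distinct, so another wire of the path can map to $w$ only if $d=2$. In that case both wires would be attached to the same terminal of $u_1$, which is impossible. The lifted path therefore changes copy exactly once, and $u_0,u_d$ are separated in $G^w$. \eProof

We apply this to \emph{unfoldings}. Let $o$ be an output port whose wire starts at a node $v$, and let $n\ge1$. The tree $T_n(o)$ has a copy of $v$ as its root, at depth $0$. A copy of a node $v'$ at depth less than $n-1$ has one child for each inner wire entering $v'$. The child is a new copy of the source node of that wire, attached by a copy of the wire. All remaining terminals are attached to ports. Sending copies to originals is an immersion. The directed paths of $T_n(o)$ from a node to the root, which we call \emph{branches}, correspond to the directed paths of $G$ from a node to $v$ having at most $n$ nodes. Directed paths may repeat nodes and wires, and repetitions are counted.

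\section{Abstract Hoare Logic}
\label{logic}

A relation $r$ between pre-orders is \emph{monotone} if $P'\iord P$, $P\,r\,Q$ and $Q\iord Q'$ imply $P'\,r\,Q'$. Products are ordered coordinatewise, and $P\,\Tr(r)\,Q$ means that $\tup{P,R}\,r\,\tup{Q,R}$ for some $R$.

\begin{definition}[Specification]
A \emph{specification} $H$ gives a non-empty pre-order $H(t)$ of assertions for each type $t$, extended to lists by products. For each diagram $A:\alpha\to\beta$ it gives a monotone relation $H(A)$ between $H(\alpha)$ and $H(\beta)$, depending only on $\alpha$, $\beta$ and $\sm A$, such that:
\begin{itemize}
\item[(S0)] $H(\id)$ is $\iord$, $H(\twist)$ relates $\tup{P,Q}$ to $\tup{Q,P}$, and $H(\emp)$ relates $\tup{}$ to $\tup{}$;
\item[(S1)] $H(A;B)\supseteq H(B)\circ H(A)$;
\item[(S2)] $H(\Par(A,B))\supseteq H(A)\times H(B)$;
\item[(S3)] $H(\Fb(A))\supseteq\Tr(H(A))$.
\end{itemize}
An \emph{$H$-triple} is a triple $\hT PAQ$ with assertions from $H$. It is \emph{true} if $P\,H(A)\,Q$.
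\end{definition}

As in \cite{AMMO}, (SC1)--(SC3) denote (S1)--(S3) with equality. A verification functor satisfies all three equalities.

Call a labelled graph \emph{true} if a circle-free triple with that graph is true. By coherence and (S0)--(S2), this depends neither on the triple chosen nor on the order of the ports. Disjoint unions of true graphs are true. By monotonicity and (S3), truth is preserved on joining an output labelled $Q$ to an input labelled $P\sqsupseteq Q$, provided no circle is formed. Circles are true by (S0) and (S3), so a triple is true whenever its graph is. Under (SC2) the converse holds too, and the components of a true graph are true.

A labelled graph is \emph{lift-true} if every labelled graph covering it is true. A triple is lift-true if its graph is, that is, if all its lifts are true. We call $H$ \emph{lift-closed} if every true triple is lift-true. This condition mentions only the given notion of truth, and does not assert that any assertion exists.

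\begin{definition}[Extension]
An \emph{extension} $K$ of $H$ gives pre-orders $K(t)$ containing $H(t)$ as a sub-pre-order, and a monotone relation $K(a)$ for each basic block $a$. The new assertions are called \emph{auxiliary}. The system $\HL(K)$ is shown in Figure \ref{fig:rules}. It is \emph{sound} if every $H$-triple it proves is true, and \emph{complete} if it proves every true $H$-triple.
\end{definition}

\begin{figure}[ht]
\[
\boxed{\begin{array}{c}
\\[-2mm]
\dfrac{P\,K(a)\,Q}{\hT PaQ}\;(\mathsf{Ax})
\qquad
\dfrac{P'\iord P\quad\hT PAQ\quad Q\iord Q'}{\hT{P'}A{Q'}}\;(\mathsf{Con})
\\[6mm]
\dfrac{\hT PAQ\quad\hT RBS}{\hT{\tup{P,R}}{\Par(A,B)}{\tup{Q,S}}}\;(\Par)
\\[6mm]
\dfrac{\hT PAQ\quad\hT QBR}{\hT P{A;B}R}\;(\mathsf{Seq})
\qquad
\dfrac{\hT{\tup{P,R}}A{\tup{Q,R}}}{\hT P{\Fb(A)}Q}\;(\Fb)
\\[6mm]
\hT{\tup{}}\emp{\tup{}}\qquad\hT P\id P\qquad\hT{\tup{P,Q}}\twist{\tup{Q,P}}
\\[2mm]
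\end{array}}
\]
\caption{The system $\HL(K)$: the five rules of \cite{AMMO} and the structural axioms.}
\label{fig:rules}
\end{figure}

Taking $K=H$ gives the system of \cite{AMMO}, which is sound by (S0)--(S3). We do not require auxiliary assertions to have any meaning, so our negative results apply to all of them.

An \emph{annotation} of a labelled graph assigns an assertion $\lambda(w)$ of $K$ to each wire $w$, subject to two conditions. At a node carrying $a$, the tuple on the incoming wires is related by $K(a)$ to the tuple on the outgoing wires. If $w$ starts at a port labelled $P$ then $P\iord\lambda(w)$, and if it ends at a port labelled $Q$ then $\lambda(w)\iord Q$.

\begin{lemma}\label{annot}
$\HL(K)$ proves a triple if and only if its labelled graph has an annotation. If it proves a triple, it proves all lifts of that triple.
\end{lemma}
\Proof Suppose $G'$ results from $G$ by joining two ports. We claim that $G'$ has an annotation if and only if, for some $R$, the graph $G$ with both ports labelled $R$ has one. Suppose two different wires are merged. An annotation of $G'$ gives one of $G$, with $R$ the assertion on the merged wire. Conversely, monotonicity lets us put $R$ on the merged wire. If instead a circle is formed, $G$ is $G'$ together with a bare wire, and any $R$ will do.

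By this claim and monotonicity, the triples having an annotation include the axioms and are closed under the rules. The converse is an induction on the diagram. Basic and structural diagrams need an axiom and $(\mathsf{Con})$. An annotation of $\Par(A,B)$ restricts to $A$ and $B$. For $A;B$ and $\Fb(A)$, the claim supplies annotated premises.

Finally, if $\lambda$ annotates $G$ and $p:G'\to G$ is a covering, then $\lambda\circ p$ annotates $G'$. \eProof

\subsection{Soundness and completeness}

\begin{theorem}[Soundness and completeness]\label{main}
Every specification $H$ has an extension $H^*$ such that the following are equivalent for each $H$-triple $\tau$:
\begin{itemize}
\item[(a)] $\HL(H^*)$ proves $\tau$;
\item[(b)] some sound system $\HL(K)$ proves $\tau$;
\item[(c)] $\tau$ is lift-true.
\end{itemize}
In particular $\HL(H^*)$ is sound, and $H$ has a sound and complete system $\HL(K)$ if and only if $H$ is lift-closed.
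\end{theorem}
\Proof Lemma \ref{annot} shows that (b) implies (c). We construct $H^*$, show that (c) implies (a), and then show that $\HL(H^*)$ is sound, so that (a) implies (b).

Let $\mathcal D$ be a family of connected lift-true labelled graphs with at least one node, containing every such graph up to isomorphism. For each $D\in\mathcal D$ and each inner wire $w$ of $D$, add an auxiliary assertion $(D,w)$ of the type of $w$, comparable only with itself. Every other wire of $D$ meets exactly one port. Put
\[
\lambda_D(w)=\begin{cases}(D,w)&\text{if $w$ is inner,}\\ \text{the label of the port of $w$}&\text{otherwise.}\end{cases}
\]
Each node of each $D$ gives a pair of tuples, the values of $\lambda_D$ on its incoming and its outgoing wires. Let $H^*(a)$ be the least monotone relation containing the pairs given by nodes carrying $a$.

If $\tau$ is lift-true then so is each component of its graph. A component with a node is annotated by some $\lambda_D$. Any other component is a bare wire with labels $P,Q$, and $P\iord Q$ by (S0). So $\tau$ has an annotation, and (a) holds.

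For soundness, let $\mu$ be an $H^*$-annotation of the graph $G$ of an $H$-triple. For each node $u$ of $G$ choose $D_u\in\mathcal D$ and a node $v_u$ of $D_u$ witnessing the condition at $u$. Thus, if $w$ is the wire at a terminal of $u$ and $\bar w$ is the wire at the corresponding terminal of $v_u$, then
\begin{equation}\label{witness}
\mu(w)\iord\lambda_{D_u}(\bar w)\ \text{ at an input terminal},\qquad
\lambda_{D_u}(\bar w)\iord\mu(w)\ \text{ at an output terminal}.
\end{equation}
It follows that $\mu(w)$ is auxiliary exactly when $\bar w$ is inner, and then $\mu(w)=(D_u,\bar w)$. A wire meeting a port of $G$ does not carry an auxiliary assertion.

Cut every inner wire of $G$ whose assertion is not auxiliary. Each port now attached to a terminal of a node $u$ corresponds to a port of $D_u$, and we give it the label of that port. Bare wires keep their labels. Call the result $G^\circ$.

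Let $C$ be a component of $G^\circ$ with a node. An inner wire of $C$, from $u$ to $u'$ say, carries some $(D,\bar w)$. Therefore $D_u=D=D_{u'}$, and $\bar w$ connects the corresponding terminals of $v_u$ and $v_{u'}$. As $C$ is connected, $D$ is the same throughout $C$, and $u\mapsto v_u$ extends to a covering $C\to D$. Since $D$ is lift-true, $C$ is true. A bare wire $w$ has labels $P\iord\mu(w)\iord Q$ and is true as well. Hence $G^\circ$ is true.

For each cut wire $w$, (\ref{witness}) shows that the label of the new output is below $\mu(w)$ and the label of the new input is above it. Rejoining these wires creates no circles, and so preserves truth. By (\ref{witness}) and the conditions on $\mu$ at the ports, monotonicity then restores the original labels. So $G$ is true. \eProof

For a verification functor, (SC1)--(SC3) give an annotation of each true triple by induction on the diagram. This is the theorem of \cite{AMMO}, and it shows that verification functors are lift-closed. The converse fails, as we shall see in Section \ref{flowcharts}. In general, provability in $\HL(K)$ satisfies (SC1)--(SC3) and depends only on graphs. Thus the lift-closed specifications are precisely the restrictions of verification functors on the free TMC. We do not claim that $H^*$ factors through $\catS$.

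The construction also gives relative completeness in the effective sense.

\begin{corollary}\label{effective}
Suppose that diagrams and assertions are effectively coded, and that an oracle $O$ decides the side conditions of $\HL(H)$. There is a sound and complete $\HL(K)$ with side conditions decidable in $O$ if and only if $H$ is lift-closed and its true triples are recursively enumerable in $O$.
\end{corollary}
\Proof For necessity, use Theorem \ref{main} and enumerate proofs. For sufficiency, let $\mathcal D$ be an $O$-computable list $D_0,D_1,\dots$ of the components with nodes of the graphs of true triples, and code $(D_i,w)$ by $(i,w)$. An axiom mentioning $(i,w)$ can only come from one of the finitely many nodes of $D_i$, and this can be checked using $O$. The axioms without auxiliary assertions are those of $\HL(H)$. Indeed they are true by soundness, and a true triple for a basic block is lift-true because its coverings are disjoint unions of copies of it. \eProof

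\subsection{Logical variables}

The obstruction can largely be removed by naming the signals at the ports, as is commonly done with the initial values of program variables (see \cite{Kleymann}). Fix an infinite set of variables. An \emph{extension with variables} is an extension $K$ with chosen assertions $P^u,P_u\in K(t)$ for each $P\in H(t)$ and each variable $u$. They stand for $P$ at an input, respectively an output, named $u$. A proof in $\HLV(K)$ is a proof in $\HL(K)$ followed by one use of the rule
\[
\dfrac{\hT{\tup{(P_1)^{u_1},\dots,(P_m)^{u_m}}}A{\tup{(Q_1)_{v_1},\dots,(Q_n)_{v_n}}}}
{\hT{\tup{P_1,\dots,P_m}}A{\tup{Q_1,\dots,Q_n}}}\;(\mathsf{Var})
\]
in which $u_1,\dots,u_m,v_1,\dots,v_n$ must be distinct.

\begin{theorem}\label{variables}
A specification $H$ has a sound and complete system $\HLV(K)$ if and only if it satisfies (SC2) and every true triple without ports is lift-true. If the unit of $\catS$ has only one endomorphism, (SC2) alone is necessary and sufficient.
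\end{theorem}
\Proof Suppose $\HLV(K)$ is sound and complete. An annotation of a premise of $(\mathsf{Var})$ for $\Par(A,B)$ restricts to annotations of such premises for $A$ and $B$, which gives (SC2). The rule $(\mathsf{Var})$ does nothing to a triple without ports, and the lifts of such a triple have no ports. Lemma \ref{annot} therefore gives the second condition.

Conversely, assume both conditions. Adjoin new assertions $P^u$ and $P_u$, with the order generated by that of $H$ and by $P^u\iord P\iord P_u$. Then nothing else lies below $P^u$ or above $P_u$, and $P^u\iord Q_v$ if and only if $P\iord Q$. Let $\mathcal D$ consist of the true connected labelled graphs with a node, with their ports named by distinct variables in all possible ways, as in the premise of $(\mathsf{Var})$. Adjoin assertions $(D,w)$, and define $\lambda_D$ and the relations $K(a)$ from this family as in Theorem \ref{main}.

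By (SC2), the components of the graph of a true triple are true. After naming the ports we can annotate each of them, so the system is complete.

For soundness, let $\mu$ annotate the graph of a premise of $(\mathsf{Var})$, and choose witnesses satisfying (\ref{witness}). A value of $\lambda_D$ has the form $(D,w)$ or $Q_v$ at an output terminal, and $(D,w)$ or $P^u$ at an input terminal. The order therefore forces both ends of an inner wire to have the same value $(D,w)$. It also forces a terminal attached to a port to have exactly the label of that port, including the variable. So each component $C$ with a node covers some $D\in\mathcal D$, by a covering that preserves variables.

If $D$ has no ports, it is lift-true and $C$ is true. If $D$ has a port, the fibre over it has at most one element, since the variables of the premise are distinct. The degree is then $1$, so $C$ is isomorphic to $D$ and is true once the variables are erased. Bare wires are true by (S0). Hence the conclusion of $(\mathsf{Var})$ is true.

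For the last statement, every diagram without ports has the same value as $\emp$, so all triples without ports are true. \eProof

\begin{remark}\label{degree}
In neither theorem can one bound the degree of the lifts. Fix $n\ge1$. Take the free semantics, one type $t$ with one assertion, and one block $a:t\to t$. Declare a triple true if every component with a node is a cycle whose length has no prime factor above $n$. All ports of a true graph lie on bare wires, so this is a specification, and it satisfies (SC2). Truth passes to every lift with fibres of size at most $n$. But the true cycle of length $1$ is covered by false cycles of large prime length, so neither kind of sound and complete system exists.
\end{remark}

\subsection{Completeness without auxiliary assertions}

The auxiliary assertions above are syntactic. We now give conditions under which none are needed and, in contrast to Remark \ref{degree}, doublings suffice.

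\begin{definition}[Continuous specification]
A specification is \emph{continuous} if it satisfies (SC2) and the following.
\begin{itemize}
\item[(C1)] Each $H(t)$ has a least element $\bot$, a greatest element $\top$ and joins of increasing sequences. Each basic block $a$ has a map $\spc_a$ preserving such joins, with $P\,H(a)\,Q$ if and only if $\spc_a(P)\iord Q$.
\item[(C2)] If $\hT P{\Fb(A)}Q$ is true, so is $\hT{\tup{P,\bot}}A{\tup{Q,\top}}$.
\end{itemize}
\end{definition}

Condition (C1) asks for strongest post-conditions only for basic blocks. Condition (C2) is the consequence of (SC3) in which the invariant is replaced by $\bot$ on the left and $\top$ on the right.

Say that $\HL(H)$ is \emph{complete for trees} if every true labelled tree has an annotation. By induction on the number of nodes, this follows from \emph{one-wire interpolation}: when an inner wire of a true tree is cut, some assertion placed at both new ports makes both pieces true.

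\begin{theorem}\label{doubling}
Let $H$ be a continuous specification.
\begin{itemize}
\item[(i)] $\HL(H)$ proves exactly the lift-true triples if and only if it is complete for trees.
\item[(ii)] $\HL(H)$ is sound and complete if and only if it is complete for trees and every doubling of a true graph is true.
\end{itemize}
\end{theorem}
\Proof A covering of a tree is a disjoint union of copies of it, so true trees are lift-true. With Lemma \ref{annot} and the soundness of $\HL(H)$, this gives both implications from left to right. For the converses, assume completeness for trees. It suffices to annotate any labelled graph $G$ such that $G$ and all its iterated doublings are true.

Define assignments $\lambda_n$ as follows. A wire starting at an input port always receives the label of that port. On the other wires $\lambda_0$ is $\bot$. On the outgoing wires of a node carrying $a$, $\lambda_{n+1}$ is $\spc_a$ of the values of $\lambda_n$ on the incoming wires. The sequence increases, and by (C1) its join $\lambda$ satisfies the conditions for an annotation at nodes and input ports. It remains to show that $\lambda_n(w)\iord Q$ for all $n\ge1$, whenever $w$ ends at an output port $o$ labelled $Q$. If $w$ is bare, this follows from (SC2) and (S0).

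Otherwise, use Lemma \ref{embed} to embed $T_n(o)$ in an iterated doubling $G'$ of $G$. Cut every inner wire of $G'$ that is not the image of an inner wire of the tree, labelling new inputs $\bot$ and new outputs $\top$. The result is true by (C2). The image of $T_n(o)$ is now a component, so it is true by (SC2) and has an annotation $\mu$.

We claim that $\mu$ is above $\lambda_{n-d}$ at the output terminals of each node of depth $d$, where $\lambda_{n-d}$ is evaluated at the corresponding terminals of $G$. Use downward induction on $d$, and consider an input terminal of such a node, lying over a wire $w'$ of $G$. If $w'$ starts at a port, the terminal is attached to a port with the same label. If $w'$ is inner and $d<n-1$, the terminal is fed by a child, to which the induction hypothesis applies. If $w'$ is inner and $d=n-1$, then $\lambda_0(w')=\bot$. In each case $\mu$ is above $\lambda_{n-d-1}(w')$ at this terminal. Applying $\spc_a$ proves the claim.

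The terminal of the root lying over the start of $w$ is attached to a port labelled $Q$. The claim for $d=0$ therefore gives $\lambda_n(w)\iord Q$. \eProof

Reversing all wires and orders gives the corresponding theorem for weakest pre-conditions.

\section{Lifts of Flowcharts}
\label{flowcharts}

Let $\catS$ be the category of sets and relations with disjoint union and the iteration trace. A diagram relates a state at an input port to a state at an output port when some finite run leads from one to the other. Let $H(t)$ be any non-empty family of sets of states, ordered by inclusion, and let truth be partial correctness. This is a specification.

It is always lift-closed. A run of a lift projects to a run of the original diagram through the same blocks and states, between ports with the same labels. A run refuting the lift would thus refute the original triple. So Theorem \ref{main} applies with no expressiveness assumption.

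On the other hand, $H$ need not be a verification functor. Take one integer variable and the three assertions $\mathit{false}$, $x=0$ and $\mathit{true}$. The triple
\[
\hT{x=0}{(x:=x+1);(x:=x-1)}{x=0}
\]
is true and has no intermediate assertion, so (SC1) fails. The hypothesis of Theorem \ref{main} is therefore strictly weaker than that of \cite[Theorem 3.4]{AMMO}.

If all sets of states are assertions, then $H$ is continuous, with direct image as $\spc_a$. The set of states reaching a wire is a one-wire interpolant. Theorem \ref{doubling}(ii) then returns the classical completeness of Floyd's method. For networks, as we now show, lift closure can fail.

\section{Lifts of Networks}
\label{networks}

In a network all wires carry values at once, and parallel composition is cartesian product. Values that have a common origin in a diagram can have independent origins in a lift, as in Figure \ref{fig:double}.

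\subsection{Hoare logic for networks over domains}

Let the types denote directed-complete partial orders with least elements, let the blocks denote Scott-continuous functions, and let feedback take least fixed points. This is a TMC (see \cite{Hasegawa}), and it includes Kahn's dataflow networks. Let $H(t)$ consist of the non-empty Scott-closed subsets, ordered by inclusion. A triple is true if its function maps the product of the pre-conditions into the product of the post-conditions.

\begin{theorem}\label{domains}
For networks over domains, $\HL(H)$ proves exactly the lift-true triples. No sound extension proves any further $H$-triple.
\end{theorem}
\Proof Conditions (S0)--(S2) are immediate, and (SC2) holds because assertions are non-empty. For (S3), an invariant contains the least element, hence all the approximants of the fixed point, and hence their join. Assertions form a complete lattice whose least element is the singleton of the least value. Feeding that value to a cut feedback wire can only lower the outputs, and closed sets are downward closed. This gives (C2).

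If a continuous function maps a product of sets into a closed set, it maps the product of their closures into that set, as one sees by closing one factor at a time. Let $\spc_a(P)$ be the tuple of closures of the coordinate images of $\prod_iP_i$. Joins are closures of unions, so the observation just made gives (C1).

Finally, cut an inner wire of a true tree, and let $R$ be the closure of the set of values it carries on inputs satisfying the pre-conditions. The upstream piece is true with post-condition $R$. The other inputs of the downstream piece vary independently of the upstream inputs, so the same observation makes it true with pre-condition $R$. Now apply Theorems \ref{doubling}(i) and \ref{main}. \eProof

\subsection{Hoare logic for stream circuits}

We recall the setting of \cite[Section 5]{AMMO}. Streams are elements of $\FPS=\mathbb R[[x]]$. The basic blocks are copy $\mathsf c$, sum $(+)$, multiplication by a real scalar, and the register, which multiplies by $x$. An assertion is a pair $(\alpha,k)$ with $\alpha\in\FPS$ and $k\in\mathbb N\cup\{\infty\}$. It denotes $\alpha+x^k\FPS$, where $x^\infty=0$, and assertions are ordered by inclusion.

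A circuit is \emph{valid} if it has no circles and every directed cycle passes through a register. Valid circuits are not closed under feedback, but they are closed under subdiagrams and lifts. Lemmas \ref{embed} and \ref{annot} are combinatorial and still apply. For the rest of this section, soundness and completeness refer to triples for valid circuits.

The \emph{weight} $\wt(\pi)$ of a directed path is the product of its scalars and one factor $x$ for each register. We write $\ord$ for the order of a power series, with $\ord0=\infty$. The streams on the wires satisfy a linear system $z=b+zM$, where $b$ holds the inputs and $M$ holds the gains across single nodes. If a valid circuit has $N$ wires, every path with more than $N$ wires contains a cycle, so $M^N\equiv0\pmod x$. Hence the system has the unique solution $b\sum_nM^n$, and iteration of $z\mapsto b+zM$ converges to it coefficientwise from any starting point. Only finitely many paths have at most a given number of registers, and
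\begin{equation}\label{paths}
\sm A(s)_j=\sum_i s_i\sum_{\pi:\,i\to j}\wt(\pi),
\end{equation}
where $\pi$ ranges over the directed paths from input $i$ to output $j$. Truth of triples is defined as for domains, and we again write $H$ for it.

The circuit on the left of Figure \ref{fig:double} denotes zero, so the triple
\begin{equation}\label{counter}
\hT{(0,0)}{\mathsf c;\Par(\id,(-1)\times);(+)}{(0,\infty)}
\end{equation}
is true. Its doubling is false, since $s_0-s_1$ need not vanish. By Lemma \ref{annot}, \emph{no sound system $\HL(K)$ proves (\ref{counter})}. Theorem 5.4 of \cite{AMMO} states that $H$ is a verification functor on valid circuits, and is therefore incorrect. The step that fails is (SC1): the only product assertion containing all outputs of $\mathsf c$ is $\FPS\times\FPS$. The same circuit, with the unit disc as pre-condition and $\{0\}$ as post-condition, rules out completeness of the Hilbert space variant sketched in \cite[Section 5.5]{AMMO}. The abstract theorem of that paper is unaffected.

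The next theorem shows that what the rules miss is exactly cancellation between the paths in (\ref{paths}).

\begin{theorem}\label{streams}
Let $\tau$ be a triple for a valid circuit $A$, with pre-conditions $(\alpha_i,k_i)$ and post-conditions $(\beta_j,l_j)$. The following are equivalent:
\begin{itemize}
\item[(a)] $\HL(H)$ proves $\tau$;
\item[(b)] some sound system $\HL(K)$ proves $\tau$;
\item[(c)] every lift of $\tau$ is true;
\item[(d)] $\sm A(\alpha)_j\in\beta_j+x^{l_j}\FPS$ for all $j$, and $k_i+\ord\wt(\pi)\ge l_j$ for every directed path $\pi$ from an input $i$ to an output $j$.
\end{itemize}
\end{theorem}
\Proof To see that (a) implies (b), we check that $\HL(H)$ is sound. Fix an annotation and inputs satisfying the pre-conditions. The product of the assertions on all wires is non-empty, closed under coefficientwise limits, and mapped into itself by $z\mapsto b+zM$. So it contains the solution. Lemma \ref{annot} shows that (b) implies (c).

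Assume (c). Since $\tau$ is a lift of itself, the first part of (d) holds. Let $\pi$ be a path from $i$ to $j$. We may assume that $k_i$ and $m=\ord\wt(\pi)$ are finite, so that $\pi$ has $m$ registers. If $\pi$ is a bare wire, truth of $\tau$ gives $k_i\ge l_j$. Otherwise choose $n$ bounding the number of nodes on paths with at most $m$ registers, and use Lemma \ref{embed} to embed $T_n(j)$ in a lift. The branch corresponding to $\pi$ extends to a path $\pi'$ in the lift, from an input $i'$ over $i$ to an output $j'$ over $j$.

Any path from $i'$ to $j'$ with at most $m$ registers projects to a path with at most $n$ nodes. Traced backwards from $j'$, it therefore follows the image of a branch. By injectivity, this branch starts at the same node of the tree as the branch of $\pi'$, so the path is $\pi'$. The sum of the weights of all paths from $i'$ to $j'$ is thus congruent to $\wt(\pi)$ modulo $x^{m+1}$, and has order $m$. Adding $x^{k_i}$ to input $i'$ respects the pre-condition and changes output $j'$ by a series of order $k_i+m$. As the lift is true, $k_i+m\ge l_j$.

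Assume (d). Let $z$ be the solution for the inputs $\alpha$. Let $m_w$ be the minimum of $k_i+\ord\wt(\pi)$ over all inputs $i$ and paths $\pi$ from $i$ to the wire $w$, or $\infty$ if there are none. For a wire $w'$ leaving a node we have $m_{w'}=\min_w(m_w+\ord M_{w,w'})$. So $w\mapsto(z_w,m_w)$ satisfies the condition at every node. It equals the pre-condition on each input wire, and entails the post-conditions by (d). Hence (a) holds. \eProof

\subsection{A complete logic for stream circuits}

Theorem \ref{variables} suggests how to recover completeness, and here the auxiliary assertions can be given a simple meaning. Let $K$ consist of the pairs $(e,k)$, where $e=\alpha+\sum_ur_uu$ is a finite affine form in the variables with coefficients in $\FPS$. A valuation $\nu$ of the variables in $\FPS$ turns $(e,k)$ into the assertion $(e(\nu),k)$ of $H$. An entailment or axiom holds in $K$ if it holds in $H$ under every valuation. Put
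\[
(\alpha,k)^u=(\alpha+x^ku,\infty),\qquad(\beta,l)_v=(\beta,l).
\]
The side conditions are explicit. We have $(e,k)\iord(e',l)$ exactly when $k\ge l$ and all coefficients of $e-e'$, including the constant, lie in $x^l\FPS$. Up to $(\mathsf{Con})$, copy duplicates an assertion, sum sends $(e,k),(e',l)$ to $(e+e',\min(k,l))$, and a scalar or register with gain $g$ sends $(e,k)$ to $(ge,k+\ord g)$.

\begin{theorem}
For this $K$, the system $\HLV(K)$ is sound and complete for valid stream circuits.
\end{theorem}
\Proof Suppose a premise of $(\mathsf{Var})$ has an annotation, and let $s_i\in\alpha_i+x^{k_i}\FPS$ be inputs. The variables $u_i$ are distinct, so some valuation has $s_i=\alpha_i+x^{k_i}\nu(u_i)$ for all $i$. Under $\nu$ we obtain an $H$-annotation with pre-conditions $(s_i,\infty)$ and the given post-conditions. Soundness of $\HL(H)$ shows that the outputs satisfy them.

Conversely, given a true triple, solve $z=b+zM$ with the formal inputs $\alpha_i+x^{k_i}u_i$. This gives an affine form $e_w$ for each wire. Under every valuation the assertions $(e_w,\infty)$ describe the actual streams, for inputs that satisfy the pre-conditions. So they satisfy the conditions at the nodes and entail the post-conditions. Lemma \ref{annot} and $(\mathsf{Var})$ finish the proof. \eProof

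For (\ref{counter}), both outputs of the copy carry $u$, the scalar produces $-u$, and the sum produces $0$. This annotation does not prove the doubled triple, because both inputs would be named $u$.

\section{Conclusion and Related Work}
\label{conclusion}

We have replaced the sufficient condition of \cite{AMMO} by exact conditions, with and without logical variables. The diagram language, the five rules and conditions (S1)--(S3) are taken from that paper. We close with the other work nearest to ours.

The use of coverings to limit local reasoning goes back to Angluin \cite{Angluin}. Fraigniaud, Halld\'orsson and Korman \cite[Lemmas 1 and 2]{FHK} show that a decidable property of networks has locally checkable certificates, independent of node identifiers, exactly when it is closed under lifts preserving balls of some fixed radius. Their certificates consist of a correct graph and a position in it, and our assertions $(D,w)$ adapt this idea. Theorem \ref{main} concerns open systems, where proofs of different triples can be connected along the original assertions. Its soundness argument shows that (S0)--(S3) control all such combinations. Likewise, Theorem \ref{variables} parallels the universality of proof labelling schemes with identifiers \cite{KKP}, although it names only the ports. Theorem \ref{doubling} is related to the correspondence between tree duality and local consistency in constraint satisfaction \cite{FV}.

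Lipton \cite{Lipton} gave a recursion-theoretic condition for the existence of a Hoare logic, understood as an effective procedure relative to an oracle. Clarke \cite{Clarke} raised the question of a characterisation that yields syntax-directed rules; see \cite[Section 6.4]{AO}. Corollary \ref{effective} gives such a characterisation for block diagrams, a fixed specification and the rules of Figure \ref{fig:rules}. It does not address languages with procedures, or uniformity over interpretations.

Bloom and \'Esik \cite{BE} prove completeness in iteration theories, and Goncharov and Schr\"oder \cite{GS} prove relative completeness for order-enriched monadic effects. More recently, program logics have been derived from tape diagrams \cite{BDD} and from distributive monoidal categories with uniform traces \cite{BDRS}. In these works iteration is taken over a coproduct, as for flowcharts. Our conditions apply to any monoidal structure, and they also identify when no complete logic exists.

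For networks, Arthan, Martin and Oliva \cite{AMO} give sound rules for linear systems using additive relations. Maier \cite{Maier} proves an incompleteness theorem for compositional circular assume-guarantee rules. The obstruction in (\ref{counter}) involves no feedback, and is an instance of the dependency problem of interval arithmetic \cite{Moore}. Tracking affine relations is a familiar remedy in program analysis \cite{Karr}. Theorems \ref{domains} and \ref{streams} measure the loss exactly, and show that under the five rules no enrichment of the assertions on individual wires can reduce it.

\end{document}
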